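\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

\title{Sharp bounds for the Ramsey numbers\\ of distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_d(t)$ be the least $N$ such that every $N$-vertex unit distance graph in $\R^d$ has an independent set of size $t$. We prove that $\ln r_d(t)\sim\sqrt{2d\ln t}$ whenever $t$ is superpolynomial and subexponential in $d$. This gives the smallest independence number and the largest chromatic number of an $N$-vertex distance graph in the corresponding range. If cliques of size $s$ are forbidden as well, there is a transition at $d\approx s^2\ln t$. Below it the same formula holds, and above it distance graphs essentially attain the classical Ramsey number $R(s,t)$.
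\end{abstract}

\section{Introduction}

This paper is devoted to Ramsey-type properties of distance graphs in spaces of growing dimension.

\begin{defin}
A graph is a \emph{distance graph} in $\R^d$ if its vertices are distinct points of $\R^d$ and each of its edges has length $1$. It is \emph{faithful} if every pair of vertices at distance $1$ is an edge.
\end{defin}

The best known question about these graphs is the Nelson--Hadwiger problem, which asks for their largest chromatic number $\chi(\R^d)$. This number grows exponentially \cite{FW,LR}. The base in the upper bound was recently lowered by Hoffman to $3\sqrt3/2$ (see \cite{Dav}), and a lower bound with base $2$ is reported in \cite{KKV}.

\begin{defin}
The \emph{Ramsey number} $R(s,t)$ is the least $N$ such that every graph on $N$ vertices has a clique of size $s$ or an independent set of size $t$.
\end{defin}

There are two ways to combine these notions. One may look for distance graphs inside an arbitrary graph. This leads to Raigorodskii's number $R_D(s,s,d)$, the least $N$ such that every $N$-vertex graph or its complement has an induced $s$-vertex subgraph isomorphic to a distance graph in $\R^d$ (see also \cite{AK}).

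\begin{theorem}[Kupavskii, Raigorodskii, Titova \cite{KRT}]
For fixed $d\ge4$ and $s\to\infty$,
$$
(1+o(1))\frac{s}{2[d/2]}\le\log_2R_D(s,s,d)\le(1+o(1))\frac{2s}{[d/2]}.
$$
\end{theorem}

The factor $4$ here is inherited from the classical bounds for $R(s,s)$, and we do not reduce it. Some earlier bounds on $R_D$ came from the fact that distance graphs have large independent sets. How large these sets must be is itself a Ramsey problem, in which the distance graph is the host. This second way of combining the two notions is our subject.

\begin{defin}
The number $r_d(s,t)$ is the least $N$ such that every distance graph in $\R^d$ on $N$ vertices has a clique of size $s$ or an independent set of size $t$. We put $r_d(t)=r_d(d+2,t)$.
\end{defin}

No distance graph in $\R^d$ contains $K_{d+2}$. So $r_d(t)$ is the diagonal number $r_d(t,t)$ when $t\ge d+2$, and $r_d(t)-1$ is the largest size of a set in which any $t$ points include two at distance $1$. Such sets were studied by Bezdek, Nasz\'odi and Visy \cite{BNV}. For $t=3$ they are called almost-equidistant, and $r_d(3)=O(d^{4/3})$ (see \cite{BPSSV,KMS}).

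On the sphere of radius $1/\sqrt2$ unit distance means orthogonality, and we arrive at Erd\H os's problem on nearly orthogonal vectors (see \cite{FS,BLS}). Let $r_d^\perp(t)$ be the least $N$ such that any $N$ distinct unit vectors in $\R^d$ include $t$ pairwise non-orthogonal ones. Clearly,
$$
r_d^\perp(t)\le r_d(t)\le(t-1)\chi(\R^d)+1 .
$$
The best published lower bound that we know is the following.

\begin{theorem}[Alon, Szegedy \cite{AS}]
There is $c>0$ such that $r_d^\perp(t)\ge d^{\,c\ln t/\ln\ln t}$ for all $d$ and all sufficiently large $t$.
\end{theorem}

For $t=d^{\ln d}$, for instance, these estimates only place $\ln r_d(t)$ between a power of $\ln d$ and $O(d)$. We find the asymptotics, including the constant, whenever $d,t\to\infty$ and
\begin{equation}\label{range}
\ln d=o(\ln t),\qquad \ln t=o(d).
\end{equation}

\begin{theorem}\label{T:main}
Under condition \eqref{range} we have
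$$
\ln r_d(t)=(1+o(1))\sqrt{2d\ln t},\qquad
\ln r_d^\perp(t)=(1+o(1))\sqrt{\tfrac12d\ln t}.
$$
\end{theorem}

The graphs giving the lower bounds are faithful. As a consequence, we settle the Nelson--Hadwiger problem asymptotically for graphs with a prescribed subexponential number of vertices.

\begin{corollary}\label{Cor}
Let $d\to\infty$, $\sqrt{d\ln d}=o(\ln N)$ and $\ln N=o(d)$. Over all $N$-vertex distance graphs $G$ in $\R^d$,
$$
\min\alpha(G)=e^{(1+o(1))\frac{\ln^2N}{2d}},\qquad
\max\chi(G)=Ne^{-(1+o(1))\frac{\ln^2N}{2d}}.
$$
\end{corollary}

The next theorem compares $r_d(s,t)$ with the classical Ramsey number.

\begin{theorem}\label{T:cliques}
Let $s\ge3$ and $t\to\infty$.
\begin{enumerate}
\item If \eqref{range} holds and $d=o(s^2\ln t)$, then $\ln r_d(s,t)=(1+o(1))\sqrt{2d\ln t}$.
\item If $\ln s=o(\ln t)$ and $s^2\ln t=o(d)$, then $R\left(s,t^{1-o(1)}\right)\le r_d(s,t)\le R(s,t)$.
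\end{enumerate}
\end{theorem}

For $\ln s=o(\ln t)$ the quantity $\ln R(s,t)$ has order $s\ln t$. Thus $s^2\ln t$ is the dimension from which on distance graphs are essentially as good as arbitrary Ramsey graphs.

The lower bounds rest on a counting theorem. Let $\Omega$ be the set of vectors in $\{-1,1\}^n$ with an even number of negative coordinates. All inner products in $\Omega$ are congruent to $n$ modulo $4$.

\begin{theorem}\label{T:count}
For every $\eps>0$ there are $c,\delta>0$ with the following property. Let $m\equiv n\pmod4$, let $|m|,L\le\delta n$, and let $A,B\subseteq\Omega$ have at least $2^ne^{-L}$ elements each. Then the proportion of pairs $(x,y)\in A\times B$ with $\ip xy=m$ is at least
$$
\frac c{\sqrt n}\exp\left(-(1+\eps)\frac{M^2}{2n}\right),
$$
where $M=|m|+2L$. If $A=B$, one may take $M=\max\{|m|,|m-2L|\}$.
\end{theorem}

Frankl and R\"odl \cite{FR} proved counting results of this kind in qualitative form: for uniform families, $L=o(n)$ gives a proportion $e^{-o(n)}$ (see also \cite{KL}). Klartag and Regev \cite{KR} obtained a precise estimate on the sphere for $L\le c\sqrt n$. Theorem \ref{T:main} needs the right constant in the exponent throughout the range $\sqrt n\ll L\ll n$. The upper bounds are explicit.

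\begin{prop}\label{upper}
Let $t\ge2$ and $T=\ln(8d^2t)\le d/10$. Then
$$
\ln(r_d(t)-1)\le\sqrt{2dT}+6T,\qquad \ln(r_d^\perp(t)-1)\le\sqrt{dT/2}+2T.
$$
\end{prop}

We prove Theorem \ref{T:count} in Section \ref{s2}. In Section \ref{s3} we derive Theorems \ref{T:main} and \ref{T:cliques} and Corollary \ref{Cor}. Section \ref{s4} contains the proof of Proposition \ref{upper}. The asymptotics for $t$ at most polynomial in $d$, and for $t$ exponential in $d$, remain open.

\section{Proof of Theorem \ref{T:count}}\label{s2}

Fix $m\equiv n\pmod 4$. For a nonempty $A\subseteq\Omega$ let $c(A)$ be its centroid, and put $D(A)=\ln(2^n/|A|)\ge\ln2$. If $a=c(A)$ and $x$ is uniform in $A$, then
$$
e^{|a|^2}\le\E e^{\ip ax}\le e^{D(A)}\prod_i\cosh a_i\le e^{D(A)+|a|^2/2}.
$$
Hence
\begin{equation}\label{centroid}
|c(A)|^2\le2D(A).
\end{equation}
For a pair of nonempty sets $A,B$, let $x\in A$ and $y\in B$ be independent and uniform. We write $a=c(A)$, $b=c(B)$ and
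$$
Z=\ip xy,\qquad \mu=\E Z=\ip ab,\qquad P=\Prob(Z=m),\qquad Q=\E(Z-m)^2.
$$

We first prove a local limit theorem for $Z$ when the centroids of $A$ and $B$ are hard to move by passing to subsets. Then we bring $\mu$ close to $m$ by fixing one coordinate at a time, as in the argument of Frankl and R\"odl \cite{FR}. The splitting in the first step is in the spirit of the decompositions of Eldan \cite{El} and Austin \cite{Au}.

\subsection{Regular sets}

Let $K>2$. Call $A$ \emph{$K$-regular} if every nonempty $A'\subseteq A$ satisfies
$$
|c(A')-c(A)|^2\le K\ln\frac{e|A|}{|A'|}.
$$
Put $U_K(A)=KD(A)-|c(A)|^2$. By \eqref{centroid}, $U_K(A)\ge(K-2)D(A)$.

\begin{claim}\label{C:split}
A set $A$ that is not $K$-regular can be split into two nonempty parts so that the part $A^*$ containing a uniform random element of $A$ satisfies $\E U_K(A^*)\le U_K(A)$.
\end{claim}

\begin{proof}
Let $A'$ violate the condition, and put $p=|A'|/|A|$. Then $p<1$. Split $A$ into $A'$ and $A\setminus A'$. The expectation of $D$ grows by $-p\ln p-(1-p)\ln(1-p)\le p\ln(e/p)$. The expectation of $|c|^2$ grows by at least $p|c(A')-c(A)|^2>Kp\ln(e/p)$.
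\end{proof}

Let $A$ be $K$-regular and $X=x-a$. For a unit vector $v$ and $r>0$, the definition applied to $A'=\{x\in A:\ip Xv\ge r\}$ gives $\Prob(\ip Xv\ge r)\le e^{1-r^2/K}$. Since $\E X=0$, the usual description of subgaussian variables (\cite[Proposition 2.5.2]{Ver}) gives a constant $K_1=K_1(K)$ such that
\begin{equation}\label{subg}
0\le\Lambda(u):=\ln\E e^{\ip uX}\le K_1|u|^2\qquad\text{for all }u\in\R^n .
\end{equation}
In particular, the covariance matrix of $x$ has norm at most $2K_1$.

We shall use Talagrand's inequality \cite[Theorem 6.6]{Tal}: if $F$ is convex and $\ell$-Lipschitz on $[-1,1]^n$, and $F_0$ is its median on $\{-1,1\}^n$, then a uniform $w\in\{-1,1\}^n$ satisfies
$$
\Prob(|F(w)-F_0|\ge r)\le4e^{-r^2/(16\ell^2)} .
$$

\begin{claim}\label{C:local}
For all $K>2$ and $\eta>0$ there is $\delta_0>0$ such that the following holds for $K$-regular sets $A,B$ with $D(A),D(B)\le\delta_0n$.
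\begin{enumerate}
\item $(1-\eta)n\le\E(Z-\mu)^2\le2n$ and $|\E(Z-\mu)^3|\le\eta n^{3/2}$.
\item If $|m-\mu|\le\sqrt n$, then $P\ge1/(2\sqrt n)$.
\end{enumerate}
\end{claim}

\begin{proof}
It suffices to consider a sequence of pairs with $\delta:=\max\{D(A),D(B)\}/n\to0$. Since $\delta n\ge\ln2$, we have $n\to\infty$. Implied constants depend only on $K$. Put $X=x-a$ and $Y=y-b$. By \eqref{centroid}, all values of $|X|^2$ and $|Y|^2$ equal $n(1+O(\sqrt\delta))$.

\emph{Step 1. For real $\rho$ with $|\rho|\le1$,}
\begin{equation}\label{mgf}
\ln\E e^{\rho\ip XY}=\frac{n\rho^2}2\left(1+O(\sqrt\delta+\rho^2)\right).
\end{equation}
The function $\Lambda$ is convex. Taking $h$ of length $|u|$ in the direction of $\nabla\Lambda(u)$, we get
$$
|u|\,|\nabla\Lambda(u)|\le\Lambda(u+h)-\Lambda(u)\le4K_1|u|^2 .
$$
Hence $F(w)=\Lambda(\rho(w-b))$ is convex and $\ell$-Lipschitz on $[-1,1]^n$ with $\ell=8K_1\rho^2\sqrt n$. The law of $y$ has density at most $e^{\delta n}$ on the cube, so Talagrand's inequality gives
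$$
\Prob\left(|F(y)-F_0|\ge4\ell\sqrt{\delta n}+r\right)\le4e^{-r^2/(16\ell^2)}\qquad(r\ge0).
$$
Integrating this tail, we obtain $\ln\E e^{F(y)}=F_0+O(\ell\sqrt{\delta n}+\ell^2)$. The same holds with a uniform $w\in\{-1,1\}^n$ in place of $y$. The error term is $O(n\rho^2(\sqrt\delta+\rho^2))$. Now $\E e^{F(y)}=\E e^{\rho\ip XY}$, while
$$
\E e^{F(w)}=\E\Bigl[e^{-\rho\ip Xb}\prod_i\cosh(\rho X_i)\Bigr].
$$
The logarithm of the product is $\rho^2|X|^2/2+O(n\rho^4)$, and $0\le\Lambda(-\rho b)\le2K_1\delta n\rho^2$. This proves \eqref{mgf}.

Putting $\rho=u/\sqrt n$ in \eqref{mgf}, we see that $\ip XY/\sqrt n$ tends to the standard normal law together with all moments. We have
$$
Z-\mu=\ip XY+\ip Xb+\ip aY .
$$
By \eqref{centroid} and \eqref{subg}, the last two terms divided by $\sqrt n$ tend to zero in every $L^p$ with $p<\infty$. So $(Z-\mu)/\sqrt n$ also tends to the standard normal law with all moments. This gives part 1.

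\emph{Step 2. For small $\delta$ we have $|\E e^{i\theta Z}|\le e^{-n\theta^2/4}$ whenever $|\theta|\le\pi/4$.}

We may assume $\theta>0$. Let $h_\nu$, $\nu\in\mathbb Z_{\ge0}^n$, be the orthonormal Hermite polynomials. Mehler's formula states that for complex $z$ with $|z|<1$,
$$
M_z(u,v):=\sum_\nu z^{|\nu|}h_\nu(u)h_\nu(v)=(1-z^2)^{-n/2}\exp\frac{2z\ip uv-z^2(|u|^2+|v|^2)}{2(1-z^2)} .
$$
For small $\theta$ choose a small $\rho>0$ with $\theta=\rho/(1+\rho^2)$. Then
$$
e^{i\theta Z}=(1+\rho^2)^{n/2}f(x)g(y)M_{i\rho}(X,Y),
$$
where $|f(x)|=e^{-\rho\theta|X|^2/2}$ and $|g(y)|=e^{-\rho\theta|Y|^2/2}$. By the Cauchy--Schwarz inequality,
$$
|\E e^{i\theta Z}|\le(1+\rho^2)^{n/2}\sqrt{S_AS_B},\qquad S_A=\sum_\nu\rho^{|\nu|}\left|\E f(x)h_\nu(X)\right|^2,
$$
with $S_B$ defined in the same way. Let $x'$ be an independent copy of $x$, and $X'=x'-a$. Since $M_\rho>0$,
$$
S_A=\E f(x)\overline{f(x')}M_\rho(X,X')\le\max|f|^2\cdot\E M_\rho(X,X').
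$$
Write $\xi=O(\sqrt\delta+\rho^2)$. Mehler's formula and \eqref{mgf} for the pair $(A,A)$ give
$$
\ln\E M_\rho(X,X')=n\rho^2\left(\tfrac12-1+\tfrac12+\xi\right).
$$
Also $\ln\max|f|^2=-n\rho^2(1+\xi)$. The same estimates hold for $B$. Therefore $\ln|\E e^{i\theta Z}|\le-n\rho^2(\frac12+\xi)$. This proves the assertion for $\theta\le\theta_0$, where $\theta_0>0$ depends only on $K$.

Let $\theta_0\le\theta\le\pi/4$. The matrix $(e^{i\theta\ip xy})$, indexed by the whole cube, is the $n$th tensor power of a normal matrix with eigenvalues $2\cos\theta$ and $2i\sin\theta$. Hence, for $\delta\le\theta_0^2/4$,
$$
|\E e^{i\theta Z}|\le\frac{(2\cos\theta)^n}{\sqrt{|A||B|}}\le e^{\delta n-n\theta^2/2}\le e^{-n\theta^2/4}.
$$

\emph{Step 3.} Since $Z-m$ is a multiple of $4$,
$$
P=\frac2\pi\int_{-\pi/4}^{\pi/4}\E e^{i\theta(Z-m)}\,d\theta .
$$
Substitute $\theta=u/\sqrt n$. By Steps 1 and 2 and dominated convergence,
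$$
\sqrt n\,P=\frac4{\sqrt{2\pi}}\,e^{-(m-\mu)^2/(2n)}+o(1)
$$
uniformly in $m$. As $4/\sqrt{2\pi e}>1/2$, part 2 follows.
\end{proof}

\subsection{Moving the mean}

\begin{prop}\label{P:Q}
For every $\eta\in(0,1/8]$ there is $\delta_1>0$ such that if $D(A),D(B),\sqrt Q\le\delta_1n$, then
$$
P\ge\frac\eta{8\sqrt n}\exp\left(-\frac{1+\eta}{1-2\eta}\cdot\frac Q{2n}\right).
$$
\end{prop}

\begin{proof}
Put $K=4$ and $U=U_4$. Take $\delta_0$ from Claim \ref{C:local}, reduced so that $\delta_0\le\min\{1/8,1/(11K_1)\}$. We run a random process on pairs of nonempty sets, starting from the given pair. At each step we apply the first rule that fits the current pair $(A,B)$.

\begin{enumerate}
\item If $D(A)>\delta_0n$ or $D(B)>\delta_0n$, stop with \emph{failure}.
\item If one of the sets is not $4$-regular, \emph{split} it, that is, replace it by the random part given by Claim \ref{C:split}.
\item If $|m-\mu|\le\sqrt n$, stop with \emph{success}.
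\item Otherwise \emph{fix a coordinate} as follows. Let $\sigma$ be the sign of $m-\mu$, and put $A_{j,\tau}=\{x\in A:x_j=\tau\}$. Choose $(j,\tau)\in\{1,\dots,n\}\times\{-1,1\}$ with probability proportional to $|A_{j,\tau}||B_{j,\sigma\tau}|$, and pass to the pair $(A_{j,\tau},B_{j,\sigma\tau})$.
\end{enumerate}

A splitting preserves the expectations of $P$ and $Q$. It does not increase those of $U(A)+U(B)$ and $\sqrt Q$.

Consider the fixing of a coordinate. We mark the new values with a prime and put $\Delta=|m-\mu|>\sqrt n$. By \eqref{centroid}, $|\mu|\le2\delta_0n\le n/4$. A pair $(x,y)$ survives for exactly $(n+\sigma Z)/2$ choices of $(j,\tau)$. So for any function $\Phi(x,y)$, the expected average of $\Phi$ over $A'\times B'$ is
\begin{equation}\label{tilt}
\frac{\E[\Phi\cdot(n+\sigma Z)]}{n+\sigma\mu}.
\end{equation}

Taking for $\Phi$ the indicator of $Z=m$, we get
\begin{equation}\label{cost}
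P=e^{-\kappa}\,\E P',\qquad\text{where}\quad 0\le\kappa=\ln\frac{n+\sigma m}{n+\sigma\mu}\le\frac\Delta{n+\sigma\mu}.
\end{equation}
We call $\kappa$ the \emph{cost} of the step. Taking $\Phi=(Z-m)^2$ and using Claim \ref{C:local}, we get
\begin{equation}\label{Qdrop}
Q-\E Q'=\frac{2\Delta\,\E(Z-\mu)^2-\sigma\E(Z-\mu)^3}{n+\sigma\mu}\ge\frac{2(1-2\eta)n\Delta}{n+\sigma\mu}\ge2(1-2\eta)n\kappa .
\end{equation}
In particular, $Q-\E Q'\ge\Delta$. Also $Q\le\Delta^2+2n\le3\Delta^2$. Hence
\begin{equation}\label{root}
\E\sqrt{Q'}\le\sqrt{Q-\Delta}\le\sqrt Q-\frac\Delta{2\sqrt Q}\le\sqrt Q-\frac14 .
\end{equation}

Next we bound the change of $U$. We have
$$
\E\frac{|A|}{|A'|}\le\frac{\sum_{j,\tau}|A||B_{j,\sigma\tau}|}{|A||B|(n+\sigma\mu)/2}=\frac{2n}{n+\sigma\mu}<e,
$$
so $\E D(A')\le D(A)+1$. Let $\Sigma$ be the covariance matrix of $x$. Formula \eqref{tilt} with $\Phi=x$ gives $\E c(A')=a+\sigma\Sigma b/(n+\sigma\mu)$. Therefore
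$$
\E|c(A')|^2\ge|a|^2-\frac{2|a||b|\,\|\Sigma\|}{3n/4}\ge|a|^2-\frac{32}3K_1\delta_0\ge|a|^2-1 .
$$
Thus $\E U(A')\le U(A)+5$, and likewise for $B$. Together with \eqref{root}, this shows that the nonnegative quantity
$$
W=U(A)+U(B)+44\sqrt Q
$$
drops by at least $1$ in expectation when a coordinate is fixed. At a splitting its expectation does not grow.

It follows that the expected number of times a coordinate is fixed is finite. The number of splittings is bounded, since each of them makes a set smaller. So the process stops almost surely. Initially $W\le52\delta_1n$, and at a failure $W>2\delta_0n$. Hence the probability of failure is at most $26\delta_1/\delta_0$. We choose $\delta_1$ so that this is at most $\eta/4$.

Let $\mathcal K$ be the total cost paid so far, and let $P_0,Q_0$ be the initial values of $P,Q$. By \eqref{Qdrop}, $\mathcal K+Q/(2(1-2\eta)n)$ is a nonnegative supermartingale. By Markov's inequality, with probability at least $\eta/(1+\eta)\ge\eta/2$ the final cost satisfies
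$$
\mathcal K\le\frac{1+\eta}{1-2\eta}\cdot\frac{Q_0}{2n}.
$$
So with probability at least $\eta/4$ this bound holds and the process ends in success. In that case the final pair has $P\ge1/(2\sqrt n)$ by Claim \ref{C:local}. Finally, $e^{-\mathcal K}P$ is a bounded martingale by \eqref{cost}. Thus $P_0$ equals the expectation of its final value, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
Choose $\eta\in(0,1/8]$ with $(1+\eta)(1+2\eta)^2/(1-2\eta)\le1+\eps$, and put $K=2+4/\eta$. Applying Claim \ref{C:split} repeatedly, partition $A$ into $K$-regular parts. The part $A^*$ containing a random element satisfies
$$
(K-2)\E D(A^*)\le\E U_K(A^*)\le KD(A),
$$
that is, $\E D(A^*)\le(1+\eta/2)D(A)$. Since always $D(A^*)\ge D(A)$, with probability at least $1/2$ we have $D(A^*)\le(1+\eta)L$. Call such parts \emph{good}. Partition $B$ in the same way, using the same partition if $B=A$.

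For a pair of good parts, $|\mu|\le2(1+\eta)L$ by \eqref{centroid}. So with $M=|m|+2L$ we have
\begin{equation}\label{gap}
|m-\mu|\le(1+2\eta)M .
\end{equation}
Now let $A=B$ and $M=\max\{|m|,|m-2L|\}$, and note that $M\ge L$. Choose two good parts independently, with probabilities proportional to their sizes. The expectation of $\mu$ is the squared length of a vector, hence nonnegative, and $\mu\le4L$. Therefore $\mu\ge-\eta L$ with probability at least $\eta/5$. For such pairs \eqref{gap} holds again.

In both cases, the pairs of good parts satisfying \eqref{gap} cover at least a fraction $\eta/20$ of $A\times B$. If $\delta$ is small, then Claim \ref{C:local} gives $Q\le(1+2\eta)^2M^2+2n$ for each of them. Since $M\le3\delta n$ and $n\ge(\ln2)/\delta$, Proposition \ref{P:Q} applies to each of them when $\delta$ is small enough. Summing over these pairs proves the theorem.
\end{proof}

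\section{Proof of Theorems \ref{T:main} and \ref{T:cliques}}\label{s3}

\subsection{How to obtain lower bounds on $r_d(t)$}

For $m<n$, let $H_m$ be the graph on $\Omega$ in which $x$ and $y$ are adjacent when $\ip xy=m$. After scaling by $1/\sqrt{2(n-m)}$, each induced subgraph of $H_m$ is a faithful distance graph in $\R^n$. We take a random induced subgraph. Sampling of this kind appears in \cite{AS,FLS}. To count independent sets we use the method of Kleitman and Winston \cite{KW}, which was applied to nearly orthogonal sets over finite fields in \cite{HMMW}.

Given $L$, call a subset of $\Omega$ \emph{large} if it has at least $2^ne^{-L}$ elements.

\begin{claim}\label{C:sample}
Let $10\le L\le n/2$ and $0<p\le1$. Suppose that every large set $A$ spans a subgraph of $H_m$ with average degree at least $p|A|$. If $t\ge4L^2/p$, then $H_m$ has an induced subgraph on at least $e^{L-3}$ vertices with no independent set of size $t$.
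\end{claim}

\begin{proof}
Put $h=\lceil L/p\rceil$, so that $t\ge2hL$. Given an independent set $I$, start with $A=\Omega$ and $F=\varnothing$. While $A$ is large, let $v$ be a vertex of maximum degree in $H_m[A]$, with ties broken by a fixed order. If $v\notin I$, delete $v$ from $A$. If $v\in I$, add $v$ to $F$ and delete $v$ and its neighbours from $A$.

Each addition to $F$ multiplies $|A|$ by at most $1-p$, so $|F|\le h$. At the end $I\subseteq F\cup A$ and $A$ is not large. Moreover, the final $A$ is determined by $F$, because the procedure runs in the same way with $F$ in place of $I$. So the number of independent $t$-sets is at most $\sum_{j\le h}2^{nj}(2^ne^{-L})^{t-j}$.

Keep each vertex independently with probability $e^{L-1}2^{-n}$. The expected number of surviving independent $t$-sets is at most
$$
\sum_{j\le h}e^{Lj-t}\le(h+1)e^{-hL}<\frac14 .
$$
The number of surviving vertices is binomial with mean $e^{L-1}/2$. By Chebyshev's inequality it is at least $e^{L-3}$ with probability more than $1/2$.
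\end{proof}

\subsection{No restriction on cliques}

\begin{proof}[Proof of Theorem \ref{T:main}]
Under \eqref{range} we have $T=(1+o(1))\ln t=o(d)$, so the upper bounds follow from Proposition \ref{upper}.

Fix a small $\eps>0$. Put $n=d$ and $L=(1-\eps)\sqrt{2d\ln t}$, so that $L=o(n)$. Choose $m\equiv n\pmod4$ with $|m-L|\le2$. Theorem \ref{T:count} with $A=B$ has $M\le L+2$. So the hypothesis of Claim \ref{C:sample} holds with
$$
p=\frac c{\sqrt d}\exp\left(-(1+\eps)\frac{(L+2)^2}{2d}\right)\ge t^{-1+\eps-o(1)} .
$$
Since $L=t^{o(1)}$, eventually $t\ge4L^2/p$. Thus $\ln r_d(t)\ge L-3$.

For $r_d^\perp(t)$ take $n=4[d/4]$, $m=0$ and $L=(1-\eps)\sqrt{n\ln t/2}$. Now $M=2L$, and again $p\ge t^{-1+\eps-o(1)}$. The edges of $H_0$ are the orthogonal pairs, so $\ln r_d^\perp(t)\ge L-3$. It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $\lambda=\ln^2N/(2d)$. Then $\ln d=o(\lambda)$ and $\lambda=o(\ln N)$. Fix $\eps\in(0,1)$ and put $t_\pm=\lceil e^{(1\pm\eps)\lambda}\rceil$. By Theorem \ref{T:main}, eventually $r_d(t_+)>N$ and $r_d(t_-)\le Ne^{-\lambda}$.

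The first inequality gives an $N$-vertex distance graph with $\alpha<t_+$, and hence with $\chi>N/t_+$. By the second, every $N$-vertex distance graph has $\alpha\ge t_-$. We can also remove independent $t_-$-sets from it until fewer than $Ne^{-\lambda}$ vertices remain. Therefore $\chi\le N/t_-+Ne^{-\lambda}$.
\end{proof}

\subsection{Forbidden cliques}

\begin{proof}[Proof of part 1 of Theorem \ref{T:cliques}]
The upper bound holds since $r_d(s,t)\le r_d(t)$. Fix $\eps\in(0,1)$ and put $t_1=\lceil t^{1-\eps}\rceil$. By Theorem \ref{T:main}, there is a distance graph with no independent $t_1$-set on $N$ vertices, where $\ln N\sim\sqrt{2(1-\eps)d\ln t}$. Keep each of its edges independently with probability $q=N^{-2/(s-1)}$. The assumption $d=o(s^2\ln t)$ gives $q=t^{-o(1)}$.

The expected number of $s$-cliques is at most $\binom Nsq^{\binom s2}\le1/s!$. By Tur\'an's theorem, every $t$-set spanned at least $t^2/(4t_1)$ edges before the deletion. So the expected number of independent $t$-sets is at most $(Ne^{-qt/(4t_1)})^t$. This tends to zero, because $qt/t_1=t^{\eps-o(1)}$ and $\ln N=t^{o(1)}$. Hence $r_d(s,t)>N$.
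\end{proof}

For part 2 we show that any graph can be thinned to a distance graph without increasing its independence number by much. The vertex-by-vertex count below resembles that of Alon and R\"odl \cite{AR}.

\begin{claim}\label{C:transfer}
There are absolute constants $C,\delta_2>0$ with the following property. If $4\mid n$ and $3\le\ln N\le\delta_2n$, then every graph $G$ on $N$ vertices has a spanning subgraph $G'$ that is isomorphic to a distance graph in $\R^n$ and satisfies
$$
\alpha(G')\le Cn^{3/2}e^{C\ln^2N/n}\,\alpha(G).
$$
\end{claim}

\begin{proof}
Put $L=6\ln N$. Apply Theorem \ref{T:count} with $\eps=1$ and $m=0$, and put $p=cn^{-1/2}e^{-4L^2/n}$. For a large set $B$, let $\mathrm{Bad}(B)$ consist of the vectors of $\Omega$ that are orthogonal to fewer than $p|B|$ vectors of $B$. By the theorem, $\mathrm{Bad}(B)$ is not large.

Assign independent uniform vectors $x_v\in\Omega$ to the vertices of $G$. If $\delta_2$ is small, they are distinct with probability more than $1/2$. Let $G'$ consist of the edges $uv$ of $G$ with $x_u\perp x_v$. Put $h=\lceil L/p\rceil$ and $k=2h\alpha(G)$. It suffices to show that $G'$ has an independent $k$-set with probability at most $1/4$. We may assume $k\le N$.

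Fix a $k$-set $I$ and reveal its vectors one at a time. For an unrevealed $v\in I$, let $B_v$ be the set of vectors in $\Omega$ not orthogonal to $x_u$ for any revealed $G$-neighbour $u\in I$ of $v$. When $x_u$ is revealed, call $u$ \emph{exceptional} in either of the following cases:
\begin{itemize}
\item $B_u$ is not large and $x_u\in B_u$;
\item $x_u\in\mathrm{Bad}(B_v)$ for some other unrevealed $v$ such that $B_v$ is large.
\end{itemize}
Whatever has been revealed before, this has probability at most $2ke^{-L}\le2N^{-5}$.

Suppose that $I$ is independent in $G'$ and $v\in I$ is not exceptional. Then $x_v\in B_v$, so $B_v$ was large up to the moment when $x_v$ was revealed. Each earlier non-exceptional neighbour of $v$ multiplied $|B_v|$ by at most $1-p$. Hence there are fewer than $h$ such neighbours. So the non-exceptional vertices span an $h$-colourable subgraph of $G$, and their number is at most $h\alpha(G)=k/2$.

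Thus $I$ is independent in $G'$ with probability at most $2^k(2N^{-5})^{k/2}$. The sum over all $I$ is at most $(8N^{-3})^{k/2}\le1/4$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{T:cliques}]
The upper bound is trivial. Fix $\eps\in(0,1)$, put $t_1=\lceil t^{1-\eps}\rceil$, and take a $K_s$-free graph $G$ with $\alpha(G)<t_1$ on $N=R(s,t_1)-1$ vertices. Then $N\ge t_1-1$, and $\ln N\le s\ln t$ by the Erd\H os--Szekeres bound.

Choose $n\le d$ divisible by $4$ such that $s^2\ln t=o(n)$ and $n\le s^2\ln^2t$. Then $\ln N=o(n)$, $\ln^2N/n=o(\ln t)$ and $\ln n=o(\ln t)$. Claim \ref{C:transfer} gives a $K_s$-free distance graph in $\R^d$ on $N$ vertices with independence number at most $t^{o(1)}t_1<t$. Hence $r_d(s,t)\ge R(s,t_1)$.
\end{proof}

\section{Proof of Proposition \ref{upper}}\label{s4}

Put $\ell=\sqrt{dT/2}$ and $\gamma=\sqrt{2T/d}$, so that $\ell=\gamma d/2=T/\gamma$. The assumption $T\le d/10$ implies $d>100$ and $\gamma<0.45$. We show that it costs a factor of about $e^\ell$ to pass to a ball of radius $1/\sqrt2$, and that such a ball holds at most about $e^\ell$ vertices.

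Let $g$ be uniform on the unit sphere in $\R^d$. For a unit vector $x$ and $0<a<1$, put $\omega(a)=\Prob(\ip xg\ge a)$. Comparing a spherical cap with its base and with the hemisphere over its base gives the standard estimates
\begin{equation}\label{cap}
\frac1{2d}(1-a^2)^{(d-1)/2}\le\omega(a)\le(1-a^2)^{(d-1)/2}.
\end{equation}

The first claim uses a random cap, as in the rounding of Karger, Motwani and Sudan \cite{KaMS}.

\begin{claim}\label{C:ball}
Suppose that the $N$ vertices of a graph $G$ with $\alpha(G)<t$ are assigned unit vectors in $\R^d$ so that adjacent vertices have nonpositive inner product. Then $N\le e^{\ell+2T}$.
\end{claim}

\begin{proof}
Define $a$ by $a^4=2T/(d-1)$, so that $a^2<1/2$. Let $S$ be the set of vertices whose vectors $x$ satisfy $\ip xg\ge a$, and let $e(S)$ be the number of edges inside $S$. For adjacent vertices we have $|x+y|\le\sqrt2$, so both lie in $S$ with probability at most $\omega(\sqrt2a)$. By \eqref{cap},
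$$
\frac{\omega(\sqrt2a)}{\omega(a)^2}\le4d^2\left(\frac{1-2a^2}{(1-a^2)^2}\right)^{(d-1)/2}\le4d^2e^{-a^4(d-1)/2}=\frac1{2t}.
$$
Tur\'an's theorem gives $|S|^2\le t(|S|+2e(S))$. Taking expectations, we get
$$
\omega(a)^2N^2\le t\omega(a)N+\tfrac12\omega(a)^2N^2 .
$$
Hence $N\le2t/\omega(a)\le4dt\,e^{(d-1)(a^2+a^4)/2}\le e^{\ell+2T}$.
\end{proof}

This proves the bound on $r_d^\perp(t)$. In the next claim we pass to a common neighbourhood. In \cite{BPSSV} the common neighbourhood of a clique is used for a similar purpose. To get the right constant, we use instead vertices that are far apart, found by dependent random choice (see \cite{FoS}).

\begin{claim}\label{C:find}
Let $G$ be a distance graph in $\R^d$ with $N\ge4t$ vertices and $\alpha(G)<t$. Then some closed ball of radius $1/\sqrt2$ contains at least $Ne^{-\ell-4T}$ vertices.
\end{claim}

\begin{proof}
Call a vertex \emph{heavy} if its degree is at least $N/(4t)$. At least $N/2$ vertices are heavy, since otherwise the greedy algorithm finds an independent $t$-set among the others. For a heavy vertex $u$, let $v(u)$ be the mean squared distance from the neighbours of $u$ to their centroid.

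\emph{Case 1: some heavy $u$ has $v(u)\le(1+\gamma)/2$.} Place the origin at the centroid of the neighbours of $u$, and put $r^2=(1+\gamma)(1+1/d)/2$. Then $1/2<r^2<1$. By Markov's inequality, at least $N/(4t(d+1))$ neighbours have norm at most $r$.

Define $a>0$ by $r^2(1-a^2)=1/2$, and consider the ball of radius $1/\sqrt2$ centred at the random point $ra\cdot g$. It contains the origin, because $r^2a^2<1/2$. It also contains $rx$ for every unit vector $x$ with $\ip xg\ge a$. By convexity and \eqref{cap}, it contains any given point of norm at most $r$ with probability at least
$$
\omega(a)\ge\frac{(2r^2)^{-(d-1)/2}}{2d}\ge\frac{e^{-\ell}}{4d}.
$$
So some such ball contains at least $Ne^{-\ell}/(16td(d+1))\ge Ne^{-\ell-2T}$ vertices.

\emph{Case 2: every heavy $u$ has $v(u)>(1+\gamma)/2$.} Put $j=\lceil1/\gamma\rceil+2$. For a $j$-tuple of vertices $x_1,\dots,x_j$ with centroid $\bar x$, let $V=\frac1j\sum_i|x_i-\bar x|^2$. Every common neighbour $u$ of the tuple satisfies
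\begin{equation}\label{spread}
|u-\bar x|^2=1-V .
\end{equation}
If the $x_i$ are independent uniform neighbours of a heavy vertex $u$, then $V\le1$ and
$$
\E V=\left(1-\frac1j\right)v(u)\ge\frac12\left(1+\frac{\gamma^2}{1+2\gamma}\right)\ge\frac12+\frac{\gamma^2}4 .
$$
Hence $V\ge1/2$ with probability at least $\gamma^2/2\ge1/d$. Sum over the heavy vertices and average over all $N^j$ tuples. We find a tuple with $V\ge1/2$ whose number of common neighbours is at least
$$
\frac N{2d}(4t)^{-j}\ge Ne^{-T-T(1/\gamma+3)}=Ne^{-\ell-4T}.
$$
By \eqref{spread}, they all lie within distance $1/\sqrt2$ of $\bar x$.
\end{proof}

Now let $G$ be a distance graph in $\R^d$ with $N$ vertices and $\alpha(G)<t$. We may assume $N\ge4t$. Take the ball from Claim \ref{C:find} and place the origin at its centre. Adjacent vertices $x,y$ in this ball satisfy
$$
2\ip xy=|x|^2+|y|^2-1\le0 .
$$
Assign to each vertex of the ball its direction. A vertex at the origin has no neighbours in the ball and may be given any direction. Claim \ref{C:ball} then yields $Ne^{-\ell-4T}\le e^{\ell+2T}$. Thus $\ln N\le\sqrt{2dT}+6T$, and the proposition is proved.

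\end{document}
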